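# The Green representation in optimal stopping of Lévy processes: existence, uniqueness and sharp fit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mordecki and Salminen showed that a Green potential satisfying a list of conditions is the value function of a one-sided or two-sided stopping problem. For every real Lévy process and sufficiently smooth rewards, we prove the converse, with an arbitrary stopping region. We identify the spectral density and find the sharp order of contact between value and reward. We then show that a V-shaped reward with log-concave branches has a two-sided solution for every Lévy process. If the branches are smooth and strictly log-concave, the Green equation has exactly one solution, and the positivity and majorization hypotheses of the verification theorems hold automatically. This covers the rewards $|x|^p$, $p>0$, and the perpetual strangle.

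## 1. Setting and previous results

Let $X$ be a real Lévy process with $X_0=0$, not identically zero, with generator
$$L\varphi(x)=\gamma\varphi'(x)+\tfrac{\sigma^2}{2}\varphi''(x)+\int\big[\varphi(x+y)-\varphi(x)-\varphi'(x)y1_{|y|\le1}\big]\Pi(dy).$$
Fix $r>0$. For a stopping time $\tau$ put
$$P_\tau\varphi(x)=E\big[e^{-r\tau}\varphi(x+X_\tau)\big],\qquad G\varphi(x)=\int_0^\infty P_t\varphi(x)\,dt=\int G(x,dy)\varphi(y).$$
Discounted payoffs are zero on $\{\tau=\infty\}$. For a continuous reward $g\ge0$ let
$$V=\sup_\tau P_\tau g,\qquad S=\{V=g\},\qquad C=\{V>g\}.$$

Let $\zeta$ be an independent exponential time of rate $r$. Let $M$ and $I$ be the supremum and infimum of $X$ on $[0,\zeta]$. Put
$$\mathcal M\varphi(x)=E\varphi(x+M),\qquad \mathcal I\varphi(x)=E\varphi(x+I),$$
$$F_+(h)=P(M<h),\qquad F_-(h)=P(I>-h).$$
Thus $F_+(0+)=P(M=0)$ vanishes exactly when $0$ is regular for $(0,\infty)$, and similarly for $F_-$ and $(-\infty,0)$.

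**Standing assumption.** We have $g=O(\rho)$ for a continuous weight $\rho\ge1$ with
$$\rho(x+y)\le\rho(x)\rho(y),\qquad E\rho(X_\zeta)<\infty .$$
We write $\mathcal D$ for the class of $C^2$ functions $\varphi$ with $|\varphi|+|\varphi'|+|\varphi''|=O(\rho)$.

### Previous results

The main theorem of Mordecki and Salminen [MS, Theorems 3.1 and 3.3] concerns Hunt processes in duality with an absolutely continuous resolvent. Let $B$ be a half-line or the complement of an interval. Suppose that a *positive* measure on $B$ has a continuous Green potential that equals $g$ on $B$ and *majorizes* $g$ off $B$. Then, under integrability and decay conditions, this potential is $V$. For Lévy processes they deduce a representation $V=\mathcal IQ_*+\mathcal MQ^*$. The shape of $B$ and the existence of the measure are hypotheses.

The strongest later results that I know are the following.

* **Verification.** Further sufficient conditions appear in [Su, CST, CM]. For two-sided problems and general Lévy processes, Mordecki and Oliú Eguren [MO] assume that continuous monotone $Q_*,Q^*$ exist and that the candidate majorizes $g$. They check this for $g=|x|$ and a compound Poisson process with exponential jumps. Strangles are treated for certain jump diffusions in [CS].
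* **One-sided problems.** Lin and Yao [LY], following [HLY], prove that increasing log-concave rewards have one-sided solutions for all Lévy processes. They also settle smooth fit for those rewards.
* **Other stopping regions.** Egami and Koike [EK1] give necessary and sufficient conditions for spectrally negative processes that have bounded variation or a Gaussian part. In [EK2] they give an iterative scheme for strong Feller processes under regularity conditions on the stopping sets.
* **Regularity.** Alili and Kyprianou [AK] proposed the rule that smooth fit holds exactly at regular boundary points. De Angelis and Peskir [DP] prove $C^1$ regularity assuming probabilistic regularity of the unknown boundary. Sharp Hölder exponents are known for classes of stable-type operators, also in higher dimension [CSS, RW].

## 2. Results

Say that $g$ satisfies **(R)** if there is $\tilde g\in\mathcal D$ with $0\le\tilde g\le g$ and $\tilde g=g$ on a neighbourhood of $S$. This holds if $g\in\mathcal D$. By a cutoff, it also holds if $g$ agrees with a function in $\mathcal D$ outside a compact subset of $C$.

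Under (R), define $s=0$ on $C$ and, for $z\in S$,
$$s(z)=rg(z)-\gamma g'(z)-\tfrac{\sigma^2}{2}g''(z)-\int\big[V(z+y)-g(z)-g'(z)y1_{|y|\le1}\big]\Pi(dy).\tag{1}$$

**Theorem 1 (arbitrary stopping region).** Assume (R).

(a) The integral in (1) converges absolutely, $s|_S$ is continuous, $0\le s=O(\rho)$, and
$$V(x)=\int_S G(x,dy)\,s(y)\qquad\text{for every }x\in\mathbb R .$$

(b) At the finite endpoints of a component $(a,b)$ of $C$,
$$s(a)P(M=0)=0,\qquad s(b)P(I=0)=0.\tag{2}$$
At points of $\partial S$ that are not endpoints of components, $s=0$.

(c) There is $K$ such that, for $z\in S$ and $0<h\le1$,
$$0\le (V-\tilde g)(z\mp h)\le K\rho(z)\,hF_\pm(h).$$
The function $V$ is locally Lipschitz, and at its points of differentiability
$$|V'(x+h)-V'(x)|\le K\rho(x)\big(F_+(h)+F_-(h)\big).$$
In particular, $V\in C^1(\mathbb R)$ if $0$ is regular for both half-lines.

(d) If $C=(a,b)$ with $-\infty\le a<b\le\infty$, then $V=\mathcal IQ_*+\mathcal MQ^*$ on $\mathbb R$, where
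$$Q_*=r^{-1}\mathcal M(s1_{(-\infty,a]}),\qquad Q^*=r^{-1}\mathcal I(s1_{[b,\infty)}).$$
These functions are continuous and nonnegative. They vanish on $[a,\infty)$ and $(-\infty,b]$ respectively.

The next theorem needs no smoothness.

**Theorem 2 (shape).**

(a) Let $g=\max(g_1,g_2)$, where $g_1,g_2\ge0$ are continuous, nonconstant and log-concave, $g_1$ is nonincreasing and $g_2$ is nondecreasing. Then there are finite $a^*,b^*$ with
$$\{V=g_1\}=(-\infty,a^*],\qquad \{V=g_2\}=[b^*,\infty).$$
Hence $C=(a^*,b^*)$, which is empty if $a^*\ge b^*$.

(b) Conversely, let $g(0)=0$, and let $g$ be nonincreasing on $(-\infty,0]$, nondecreasing on $[0,\infty)$, and not identically zero on either half-line. Suppose $g=O(e^{\varepsilon|x|})$ for all $\varepsilon>0$. If $C$ is an interval for $X_t=t$ and for $X_t=-t$, for every $r>0$, then $g$ is log-concave on each half-line.

Call $g$ a **smooth valley** if:

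* its zero set is a compact interval $[z_1,z_2]$, possibly a point;
* it is $C^2$ and strictly log-concave on $(-\infty,z_1)$ and on $(z_2,\infty)$;
* it decreases on the first of these half-lines and increases on the second;
* $|g'|+|g''|=O(\rho)$ as $|x|\to\infty$.

Let $W_{a,b}(x)$ be the payoff from stopping when $x+X$ first leaves $(a,b)$.

**Theorem 3 (existence and uniqueness).** Let $g$ be a smooth valley. Then $a^*<z_1\le z_2<b^*$. For $a<z_1$, $b>z_2$ and $B=\mathbb R\setminus(a,b)$, the following are equivalent.

1. $(a,b)=(a^*,b^*)$.
2. There is a continuous function $s=O(\rho)$ on $B$, *of arbitrary sign*, satisfying (2) and
$$\int_BG(x,dy)\,s(y)=g(x)\qquad(x\in B).\tag{3}$$
3. As $h\downarrow0$, $(W_{a,b}-g)(b-h)$ is $o(h)$ if $0$ is regular for $(0,\infty)$, and $o(1)$ otherwise. The same holds for $(W_{a,b}-g)(a+h)$ and $(-\infty,0)$.
4. $(W_{a,b}-g)(b-h)=o(F_+(h))$ and $(W_{a,b}-g)(a+h)=o(F_-(h))$.

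The function $s$ in statement 2 is unique and is given by (1). Moreover, if $(\log g)''(b^*)<0$, then
$$(V-g)(b^*-h)\asymp hF_+(h)\qquad(h\downarrow0),\tag{4}$$
and symmetrically at $a^*$.

### What is new

Theorem 1 proves that the representation assumed in [MS] exists, with a density that is continuous on $S$. It assumes nothing about the shape of $S$ and needs no resolvent density. Formulas like (1) were known in special cases, such as the American put [LM].

Theorem 2 is the two-sided counterpart of [LY] and [HLY].

Theorem 3 replaces verification by equations with exactly one solution. No positivity, monotonicity or majorization remains to be checked. If $X$ has unbounded variation, (2) is void, so (3) alone determines $a$, $b$ and $s$. The theorem applies to the following rewards.

| Reward | Weight $\rho$ | Condition on $X$ |
|---|---|---|
| $\lvert x\rvert^p$, $p>0$ | $(1+\lvert x\rvert)^p$ | $E\lvert X_1\rvert^p<\infty$, which is necessary for $V<\infty$ |
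| $(k_1-e^x)^++(e^x-k_2)^+$, $0<k_1\le k_2$ | $1\vee e^x$ | $Ee^{X_1}<e^r$ |
| $1-e^{-\lvert x\rvert}$ | $1$ | none |

In all three cases (4) holds, so smooth fit at $b^*$ is equivalent to regularity of $0$ for $(0,\infty)$. The last row shows that the contact estimate in Theorem 1(c) is sharp for *every* Lévy process.

**Scope.** We treat Lévy processes with $r>0$, and our moment assumption is somewhat stronger than that of [MS]. Theorem 2 is false for general Hunt processes. For a flow $\dot x=v(x)>0$ and $g=|x|$, a point $x>0$ is in $S$ exactly when it maximizes $y\exp(-r\int_0^y1/v)$ over $y\ge x$. A suitable $v$ gives any finite number of components.

## 3. Tools

Below, $K$ and $c$ are positive constants that may change from line to line. "Reflection" means replacing $X$ by $-X$ and $g(x)$ by $g(-x)$. Compound Poisson processes have no drift.

Fix a smooth $\chi$ with $1_{[-1/2,1/2]}\le\chi\le1_{[-1,1]}$. Mollifying $\rho$ gives $\tilde\rho\in\mathcal D$ with $\tilde\rho\asymp\rho$.

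We use three classical facts.

**(F1)** [Sa, §45] The variable $X_\zeta$ is distributed as the sum of independent copies of $M$ and $I$. Hence $rG=\mathcal M\mathcal I=\mathcal I\mathcal M$. Also, $I$ is distributed as the sum of the points of a Poisson measure on $(-\infty,0)$ with intensity $\int_0^\infty t^{-1}e^{-rt}P(X_t\in\cdot)\,dt$.

**(F2)** [Sa, Theorems 47.1 and 43.20] If $X$ has unbounded variation, then $0$ is regular for both half-lines. If it has bounded variation and drift $d$, then $X_t/t\to d$ a.s. as $t\downarrow0$.

**(F3)** [B, Proposition I.15] Unless $X$ is compound Poisson, $G(x,\cdot)$ has no atoms.

When $X$ is not compound Poisson, the intensity in (F1) is therefore atomless. So $I$, and likewise $M$, has no atom except possibly at $0$.

**Lemma 4.**

(a) The variable $Z=\sup_te^{-rt}\rho(X_t)$ is integrable, and $e^{-rt}\rho(X_t)\to0$ a.s. The quantities $\int_{|y|>1}\rho\,d\Pi$, $E\rho(M)$ and $E\rho(I)$ are finite.

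(b) For $\varphi\in\mathcal D$, the function $L\varphi$ is continuous and $O(\rho)$. For every stopping time $\tau\le\infty$, Dynkin's formula holds:
$$P_\tau\varphi(x)-\varphi(x)=E\int_0^\tau e^{-rt}(L-r)\varphi(x+X_t)\,dt .$$

(c) Let $\varphi$ be continuous and $O(\rho)$. If $\varphi$ vanishes near $x$, then $t^{-1}P_t\varphi(x)\to\int\varphi(x+y)\Pi(dy)$ as $t\downarrow0$. If instead $\varphi\ge0$, the lower limit is at least this integral.

*Proof.* (a) We have $E\rho(X_t)<\infty$ for some $t>0$. For submultiplicative $\rho$ this is equivalent to $\int_{|y|>1}\rho\,d\Pi<\infty$ [Sa, Theorem 25.3].

Split $X$ into its jumps of modulus greater than $1$ and an independent process $X'$ with bounded jumps. Then $\sup_{t\le2}\rho(X_t)$ is at most $\sup_{t\le2}\rho(X'_t)$ times the product of $\rho$ over the large jumps. Both factors are integrable, the first because $\rho$ grows at most exponentially. By independence of increments, for $n\ge1$,
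$$E\sup_{n\le t\le n+1}e^{-rt}\rho(X_t)\le K\int_{n-1}^ne^{-rv}E\rho(X_v)\,dv.$$
The right side is summable, which proves the first two claims. The claims on $M$ and $I$ follow from (F1), Fubini's theorem and submultiplicativity.

(b) Use Itô's formula and dominated convergence, justified by (a).

(c) For $\varphi\in\mathcal D$ the first claim follows from (b). In general, given $\varepsilon>0$, mollification and cutoffs of $\tilde\rho$ give $\varphi_1,\varphi_2\in\mathcal D$ vanishing near $x$, with $|\varphi-\varphi_1|\le\varphi_2$ and $\int\varphi_2(x+y)\Pi(dy)<\varepsilon$. This proves the first claim. For the second, apply the first to $\varphi\cdot(1-\chi((\cdot-x)/\delta))$ and let $\delta\downarrow0$. ∎

By Lemma 4(a) and dominated convergence, $V=O(\rho)$ and
$$|V(x)-V(y)|\le E\sup_te^{-rt}|g(x+X_t)-g(y+X_t)|\to0\qquad(y\to x).$$
Let $\tau_x=\inf\{t\ge0:x+X_t\in S\}$. The discounted reward is dominated by an integrable variable and tends to zero. The general theory of optimal stopping [PS, §2] therefore gives
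$$P_tV\le V,\qquad V(x)=P_{\tau_x}g(x),\qquad V(x)=P_\theta V(x)\ \text{ for stopping times }\theta\le\tau_x.\tag{5}$$

Let $T_h=\inf\{t:X_t\ge h\}$. By quasi-left-continuity, $\{M<h\}=\{\zeta<T_h\}$ a.s. The strong Markov property shows that $F_+$ is subadditive. It is also positive and nondecreasing, and the same holds for $F_-$. Hence
$$F_\pm(h/2)\ge F_\pm(h)/2,\qquad F_\pm(h)\ge c\,(h\wedge1).\tag{6}$$

**Lemma 5.** Fix $\ell>0$. For $0<h\le\ell/2$, let $\tau$ be the exit time of $X$ from $(h-\ell,h)$. The following bounds hold uniformly in $h$.

(a) For all stopping times $\theta\le\tau$,
$$E[1-e^{-r\theta}]+E\big[e^{-r\theta}(|X_\theta|\wedge1)\rho(X_\theta)\big]\le KF_+(h).$$

(b) $E[e^{-r\tau}(|X_\tau|\wedge1)]\ge cF_+(h)$. Unless $X$ has nonincreasing paths, also $E[e^{-r\tau}(X_\tau^+\wedge1)]\ge cF_+(h)$.

*Proof.* (a) Since $\theta\le T_h$, we have $E[1-e^{-r\theta}]\le F_+(h)$. The strong Markov property at $\theta$ and (6) give
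$$F_+(h)\ge E\big[e^{-r\theta}F_+(h-X_\theta);X_\theta<0\big]\ge cE\big[e^{-r\theta}(X_\theta^-\wedge1)\big].$$
The function $\Phi(y)=y\chi(y)+(1-\chi(y))\tilde\rho(y)$ is in $\mathcal D$ and vanishes at $0$. Since $|X_t|\le\ell$ before $\theta$, Dynkin's formula gives $P_\theta\Phi(0)\le KE[1-e^{-r\theta}]$. To conclude, note that
$$(|y|\wedge1)\rho(y)\le K\big[\Phi(y)+2(y^-\wedge1)\big].$$

(b) Suppose $X$ is nonincreasing. Then $|X_\tau|\ge\ell/2$, and $\tau$ is at most the a.s. finite passage time below $-\ell$. So the first expectation is bounded below by a positive constant.

Otherwise, choose $N\ge1$ so that the process $Y$ obtained by deleting the jumps of modulus greater than $N$ is not nonincreasing. Then $P(Y_1>0)>0$, so some $\lambda>0$ satisfies
$$\log Ee^{\lambda Y_1}\ge r+\Pi(|y|>N).$$
Let $\psi$ be smooth, nondecreasing, eventually constant, and equal to $e^{\lambda y}$ for $y\le\ell+N$. Then $(L-r)\psi\ge0$ on $(-\infty,\ell]$. Hence $P_\tau\psi(0)\ge1$, and
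$$E[1-e^{-r\tau}]\le E\big[e^{-r\tau}(\psi(X_\tau)-1)\big]\le KE\big[e^{-r\tau}(X_\tau^+\wedge1)\big].$$
On the other hand,
$$F_+(h)\le E[1-e^{-r\tau}]+E\big[e^{-r\tau};X_\tau\le-\ell/2\big]\le KE[1-e^{-r\tau}].$$
The last step is Dynkin's formula for a smooth nonnegative function equal to $1$ on $(-\infty,-\ell/2]$ and to $0$ on $[0,\infty)$. ∎

Define $\omega(0)=0$ and
$$\omega(y)=\begin{cases}yF_-(y),&0<y\le1,\\ |y|F_+(|y|),&-1\le y<0,\\ \rho(y),&|y|>1.\end{cases}$$

**Lemma 6.** $\int\omega\,d\Pi<\infty$.

This is related to Vigon's identities [Vi]. We give a direct proof, using that expected suprema are excessive, as in [CST].

*Proof.* Let $p=(\tanh)^-$. This function is nonincreasing, so $\mathcal Ip(x)=E\sup_{t\le\zeta}p(x+X_t)$. The Markov property gives $P_t\mathcal Ip\le\mathcal Ip$.

The function $k=\mathcal I(\tanh^+)=\mathcal I\tanh+\mathcal Ip$ is bounded, continuous and nonnegative, with $k(0)=0$. Since $\mathcal I\tanh\in\mathcal D$, we obtain $P_tk(0)\le Kt$. Lemma 4(c) gives $\int k\,d\Pi<\infty$.

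By (6), $k(y)\ge\tanh(y/2)F_-(y/2)\ge c\,\omega(y)$ on $(0,1]$. Reflection handles $[-1,0)$, and Lemma 4(a) handles $|y|>1$. ∎

## 4. Proof of Theorem 1

By (5), replacing $g$ by $\tilde g$ changes neither $V$, nor $S$, nor (1). So assume $g\in\mathcal D$, and put $w=V-g$ and $f=(r-L)g$.

### Step 1. Proof of (c)

We start with the standard semiconvexity argument. The functions $P_\tau g$ and their first two derivatives are bounded by $K\rho$, uniformly in $\tau$. Hence $V$ is locally Lipschitz. Put
$$u(x)=E\big[e^{-r\tau_x}g'(x+X_{\tau_x})\big].$$
Then $|u|\le K\rho$ and $u=g'$ on $S$. By the strong Markov property,
$$u(x)=P_\theta u(x)\qquad(\theta\le\tau_x).\tag{7}$$
Using the time $\tau_x$ from the starting point $y$ gives
$$V(y)\ge V(x)+u(x)(y-x)-K\rho(x)(y-x)^2\qquad(|y-x|\le1).$$
Thus $u=V'$ wherever $V'$ exists. Adding the inequality with $x$ and $y$ exchanged gives
$$u(y)-u(x)\ge-K\rho(x)(y-x)\qquad(0\le y-x\le1).\tag{8}$$

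Now let $z\in S$, $0<h\le1$ and $x=z-h$. Let $\theta$ be the minimum of $\tau_x$ and the exit time of $x+X$ from $(z-2,z)$. The point $Y=x+X_\theta$ satisfies
$$u(z)-u(Y)\le K\rho(z)\,(|Y-z|\wedge1)\,\rho(Y-z).$$
Indeed, if $|Y-z|\ge1$, this follows from $|u|\le K\rho$. If $|Y-z|<1$ and $Y\in S$, it follows from $u=g'$ on $S$. The remaining case is $z\le Y<z+1$, where it follows from (8).

Since $Y-z=X_\theta-h$, we deduce from (7), Lemma 5(a) and (6) that
$$u(z)-u(x)\le K\rho(z)\Big(E[1-e^{-r\theta}]+E\big[e^{-r\theta}\big(h+(|X_\theta|\wedge1)\big)\rho(X_\theta)\big]\Big)\le K\rho(z)F_+(h).$$
Together with (8) and reflection, this gives
$$|u(z\mp h)-u(z)|\le K\rho(z)F_\pm(h).\tag{9}$$
As $u(z)=g'(z)$, it follows that, wherever $w'$ exists,
$$|w'(z\mp h)|\le K\rho(z)F_\pm(h).\tag{10}$$
Integration gives the first estimate in (c).

For arbitrary $x$, apply (7) at $x$ and at $x+h$ with $\theta=\tau_x\wedge\tau_{x+h}$. When $\theta<\infty$, one of $x+X_\theta$ and $x+h+X_\theta$ lies in $S$. So (9) gives
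$$|u(x+h)-u(x)|\le K\rho(x)\big(F_+(h)+F_-(h)\big)EZ.$$
This proves (c). In particular,
$$0\le w(z+y)\le K\rho(z)\,\omega(y)\qquad(z\in S,\ y\in\mathbb R).\tag{11}$$

On $S$, formula (1) reads $s(z)=f(z)-\int w(z+y)\Pi(dy)$. By (11), Lemma 6 and dominated convergence, the integral converges, $s=O(\rho)$, and $s|_S$ is continuous.

### Step 2. Approximate densities

Put $A_t=(V-P_tV)/t\ge0$. By Fubini's theorem, $P_tV\ge P_tP_\tau g=P_\tau P_tg$ for each $\tau$. Taking $\tau=\tau_x$ and using $|g-P_tg|\le Kt\rho$, we obtain a bound of Lewy–Stampacchia type:
$$0\le A_t(x)\le t^{-1}P_{\tau_x}(g-P_tg)(x)\le K\rho(x).\tag{12}$$

Let $x\in C$. Then $\tau=\tau_x>0$ a.s. By (5), the strong Markov property and (12),
$$tA_t(x)=E\big[e^{-r\tau}(V-P_{t-\tau}V)(x+X_\tau);\tau<t\big]\le Kt\rho(x)E[Z;\tau<t]=o(t).$$
Since $(g-P_tg)/t\to f$, we have
$$A_t(x)\to0,\qquad t^{-1}(P_tw-w)(x)\to f(x)\qquad(x\in C).\tag{13}$$

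For $z\in S$ we have $A_t(z)=f(z)-t^{-1}P_tw(z)+o(1)$. Lemma 4(c) gives
$$0\le\liminf_{t\downarrow0}A_t(z)\le\limsup_{t\downarrow0}A_t(z)\le s(z).\tag{14}$$
In particular $s\ge0$. The same lemma gives $A_t(z)\to s(z)$ on the interior of $S$.

### Step 3. Proof of (b)

Let $z\in\partial S$ not be an endpoint of a component of $C$. Then there are components $J_n$ of $C$ whose endpoints both tend to $z$. Let $x_n\in J_n$ maximize $w$ on $J_n$, and put $w_n=w1_{\mathbb R\setminus J_n}$.

The function $w_n$ is continuous and vanishes near $x_n$. Also $P_t(w1_{J_n})(x_n)\le w(x_n)$. By (13) and Lemma 4(c),
$$f(x_n)\le\int w_n(x_n+y)\,\Pi(dy).$$
If $x_n+y\notin J_n$, a point of $S$ lies between $x_n$ and $x_n+y$. Hence (11) and the monotonicity of $hF_\pm(h)$ give $w_n(x_n+y)\le K\omega(y)$, uniformly in $n$. The reverse Fatou lemma yields $f(z)\le\int w(z+y)\Pi(dy)$. Thus $s(z)=0$.

Next let $b$ be a finite right endpoint of a component $(a,b)$, and suppose $P(I=0)>0$. By (F2), $X$ has bounded variation and drift $d\ge0$. Let $x\in(a,b)$ be a point where $w'$ exists, and write
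$$w(x+y)=w(x)+w'(x)y\chi(y)+\varepsilon(y),\qquad\varepsilon(y)=o(|y|).$$
Bounded variation gives $E(|X_t|\wedge1)\le Kt$. So the contribution of $\varepsilon\chi(\cdot/\delta)$ to $t^{-1}P_t\varepsilon(0)$ tends to zero with $\delta$, uniformly in $t$. Lemma 4(b) and (c) apply to the other terms. Thus (13) becomes
$$f(x)=d\,w'(x)+\int[w(x+y)-w(x)]\,\Pi(dy)-rw(x).$$

Let $x\uparrow b$ through such points. If $d>0$, then $F_+(0+)=0$ by (F2), so $w'(x)\to0$ by (10). Hence $d\,w'(x)\to0$ in all cases. The integral converges to $\int w(b+y)\Pi(dy)$ by dominated convergence, since $w$ is locally Lipschitz and $O(\rho)$. Therefore $s(b)=0$. Reflection gives the other half of (2).

### Step 4. Proof of (a) and (d)

By Steps 2 and 3, $A_t\to s$ except possibly at those endpoints of components where $s>0$. This exceptional set is countable. If $X$ is compound Poisson, it is empty by (2). Otherwise it is null for every $G(x,\cdot)$, by (F3). By (12) and dominated convergence,
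$$Gs(x)=\lim_{t\downarrow0}GA_t(x)=\lim_{t\downarrow0}\frac1t\int_0^tP_vV(x)\,dv=V(x).$$
This proves (a).

The formula in (d) now follows from (F1). The function $s1_{[b,\infty)}$ is continuous unless $s(b)>0$. In that case $P(I=0)=0$ by (2), so $X$ is not compound Poisson and $I$ has no atoms. In both cases $Q^*$ is continuous, by dominated convergence. It vanishes on $(-\infty,b)$, hence also at $b$. Reflection handles $Q_*$. ∎

## 5. Proof of Theorem 2

The idea is to enlarge the reward so that it acquires a global monotonicity property, and then to show that the added part is never used.

**Lemma 7.** In the setting of Theorem 2(a), suppose $V(x_0)>g_2(x_0)>0$. Let $\kappa\ge0$ be the slope of a supporting line of $\log g_2$ at $x_0$. Then $e^{-\kappa x}V(x)$ is nonincreasing on $\mathbb R$, and $V>g_2$ on $(-\infty,x_0]$.

*Proof.* Define
$$\bar g_2(x)=\begin{cases}g_2(x_0)e^{\kappa(x-x_0)},&x\le x_0,\\ g_2(x),&x\ge x_0,\end{cases}\qquad \bar g=\max(g_1,\bar g_2).$$
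By log-concavity, $\bar g_2\ge g_2$. The reward $\bar g$ is continuous and $O(\rho)$. Let $\bar V\ge V$ be its value function.

Both $e^{-\kappa x}g_1(x)$ and $e^{-\kappa x}\bar g_2(x)$ are nonincreasing. Hence so is $e^{-\kappa x}P_\tau\bar g(x)$ for every $\tau$, and so is $e^{-\kappa x}\bar V(x)$. For $x\le x_0$ we therefore have
$$\bar V(x)\ge e^{\kappa(x-x_0)}\bar V(x_0)>e^{\kappa(x-x_0)}g_2(x_0)=\bar g_2(x).$$
If $\bar g(x)>g(x)$, then $x<x_0$ and $\bar g(x)=\bar g_2(x)<\bar V(x)$. Thus $\bar g=g$ on the stopping region of $\bar g$. Applying (5) to $\bar g$ gives $\bar V\le V$. So $\bar V=V$, and both claims follow. ∎

**Proof of (a).** The paths of $X$ are unbounded and $g>0$ outside a compact set, so $V>0$. With Lemma 7, this shows that the open set $U=\{V>g_2\}$ contains $(-\infty,x_0]$ whenever it contains $x_0$.

By log-concavity, $g_2(-\infty)=g_1(+\infty)=0$. So $V\ge g_1>g_2$ near $-\infty$, and $U$ is nonempty.

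If $U=\mathbb R$, then $g=g_1$ on $S$. By (5), Lemma 4(a) and dominated convergence,
$$V(x)\le E\sup_te^{-rt}g_1(x+X_t)\to0\qquad(x\to\infty).$$
This contradicts $V\ge g_2$. Hence $U=(-\infty,b^*)$ with $b^*$ finite. Reflection gives the statement for $g_1$. ∎

**Proof of (b).** We test against exponentials, an idea from [HLY]. Take $X_t=t$ and put $k_r(y)=e^{-ry}g(y)$. Then $x\in S$ exactly when $k_r(x)\ge k_r(y)$ for all $y\ge x$.

We have $0\in C$, and every maximizer $m$ of $k_r$ on $[0,\infty)$ lies in $S$. Since $C$ is an interval, $[m,\infty)\subset S$. So $k_r$ is nonincreasing on $[m,\infty)$. Consequently the maximizers form an interval.

Let $x>0$ satisfy $0<g(x)<\sup_{y>0}g(y)$. The continuous function
$$r\mapsto\max_{[0,x]}k_r-\max_{[x,\infty)}k_r$$
is negative for small $r$ and positive for large $r$. At a zero, $k_r$ has a maximizer in $[0,x]$ and one in $[x,\infty)$. So $x$ is a maximizer, and $\log g$ on $[0,\infty)$ has a supporting line at $x$.

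If $g(x)=\sup_{y>0}g(y)$, there is a horizontal supporting line. Thus $g$ is log-concave on $[0,\infty)$. Reflection finishes the proof. ∎

## 6. Proof of Theorem 3

Theorem 2(a) applies, and $V>0$ gives $[z_1,z_2]\subset C=(a^*,b^*)$. Multiplying $g$ by a smooth cutoff that vanishes near $[z_1,z_2]$ shows that (R) holds.

Theorem 1 therefore gives 1⇒2 and 1⇒3. The implication 3⇒4 follows from (6) in the regular case and from $F_\pm(0+)>0$ in the irregular case. It remains to prove 2⇒4, 4⇒1 and the last two assertions. Write $W=W_{a,b}$.

### Proof that 2 implies 4

Extend $s$ by zero to $(a,b)$. The strong Markov property and (3) give $Gs=W$.

Choose $\tilde g\in\mathcal D$ equal to $g$ outside a compact subset of $(a,b)$, and put $f=(r-L)\tilde g$. Then $\tilde g=Gf$. By (F1),
$$w:=W-\tilde g=\mathcal Mq,\qquad q=r^{-1}\mathcal I(s-f).$$

We claim that $q$ is continuous at $b$. It suffices that $s$ be a.s. continuous at $b+I$. Its only possible discontinuities are $a$ and $b$.

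* If $s(b)\ne0$, then $P(I=0)=0$ by (2).
* If $s(a)\ne0$, then $P(M=0)=0$ by (2). So $X$ is not compound Poisson, and $P(I=a-b)=0$.

This proves the claim.

The strong Markov property at $T_h$ gives the usual first-passage identity (compare [AK, Su]):
$$\mathcal Mq(x)=E[q(x+M);M<h]+P_{T_h}\mathcal Mq(x).$$
Since $w=0$ on $[b,\infty)$, it follows that
$$w(x)=E[q(x+M);M<h]\qquad(x\ge b-h).$$
Take $x=b$, divide by $F_+(h)$ and let $h\downarrow0$. This gives $q(b)=0$. Then take $x=b-h$ to obtain $w(b-h)=o(F_+(h))$. Reflection gives the condition at $a$.

### Proof that 4 implies 1

Put $\beta=g'/g$ on $\{g>0\}$. It is continuous, positive and strictly decreasing on $(z_2,\infty)$, and negative on $(-\infty,z_1)$.

Let $x=b-h$ with $h$ small, and let $\tau$ be the exit time of $x+X$ from $(a,b)$. Then $W(x)=P_\tau g(x)$, and Lemma 5 applies with $\ell=b-a$.

**Step 1: $(a,b)\subset(a^*,b^*)$.** Suppose $b>b^*$. Put $\delta=(b-b^*)/2$ and $x'=x-\delta$. Then $x'\in S$ for $h<\delta$. We claim that
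$$\frac{g(x'+y)}{g(x')}-\frac{g(x+y)}{g(x)}\ge c\,(|y|\wedge1)\qquad\text{if }y\ge0\text{ or }x+y\le a,\tag{15}$$
uniformly for small $h$.

For $y\ge0$, both ratios are at least $1$, and the difference of their logarithms is
$$\int_0^y[\beta(x-\delta+v)-\beta(x+v)]\,dv\ge c\,(y\wedge1).$$
For $x+y\le a$, we have $g(x'+y)\ge g(x+y)\ge g(a)>0$, while $1/g(x')-1/g(x)\ge c$. This proves (15).

Now $P_\tau g(x')\le V(x')=g(x')$. So (15) and Lemma 5(b) give
$$1-\frac{W(x)}{g(x)}\ge cE\big[e^{-r\tau}(|X_\tau|\wedge1)\big]\ge cF_+(h).$$
This contradicts statement 4. Hence $b\le b^*$, and by reflection $a\ge a^*$.

**Step 2: monotonicity of $R=V/g$.** Letting $x_0\uparrow b^*$ in Lemma 7 shows that $e^{-\beta(b^*)y}V(y)$ is nonincreasing. Therefore
$$\log R(y_1)-\log R(y_2)\ge\int_{y_1}^{y_2}[\beta(v)-\beta(b^*)]\,dv\qquad(z_2<y_1<y_2\le b^*).\tag{16}$$
Also $R=1$ on $[b^*,\infty)$. So $R$ is nonincreasing on $(z_2,\infty)$. By reflection, it is nondecreasing on $(-\infty,z_1)$.

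**Step 3: the inclusion is an equality.** Suppose it is strict. Then $\max(R(a),R(b))>1$. The process $X$ cannot be both nonincreasing and nondecreasing. So, after a reflection if necessary, one of the following holds:

* (A) $R(b)>R(a)$;
* (B) $R(b)=R(a)>1$, and $X$ is not nonincreasing.

In both cases $b<b^*$. Since $(a,b)\subset C$, (5) gives $V(x)=P_\tau V(x)$. Consequently
$$R(x)\,[W(x)-g(x)]=E\Big[e^{-r\tau}g(x+X_\tau)\big(R(x)-R(x+X_\tau)\big)\Big].\tag{17}$$
Here $g(x+X_\tau)\ge\min(g(a),g(b))>0$.

On an upward exit, Step 2 and $b<b^*$ give
$$R(x)-R(x+X_\tau)\ge c\,(X_\tau\wedge1),$$
uniformly for small $h$. On a downward exit, Step 2 gives
$$R(x)-R(x+X_\tau)\ge R(b)-R(a)\ge0.$$

In case (A), the right side of (17) is therefore at least $cE[e^{-r\tau}(|X_\tau|\wedge1)]$. In case (B), it is at least $cE[e^{-r\tau}(X_\tau^+\wedge1)]$. In both cases Lemma 5(b) yields $W(x)-g(x)\ge cF_+(h)$. This contradicts statement 4, and the equivalence is proved.

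### Uniqueness of $s$

If $s$ is as in statement 2, extended by zero, then $Gs=W_{a^*,b^*}=V$. Hence
$$\frac{V-P_tV}{t}=\frac1t\int_0^tP_vs\,dv\to s$$
on the interior of $B$. This determines $s$ there, and continuity determines it on all of $B$.

### Proof of (4)

Assume $\beta'(b^*)<0$. Let $x=b^*-h$ and $\tau=\tau_x$. For small $h$,
$$\beta(x+y)-\beta(x)\le-c\,(|y|\wedge1)\qquad\text{if }y\ge0\text{ or }x+y\le a^*.$$
By Step 1 of Section 4, $V'(x)=P_\tau g'(x)$ for almost every $x$. At such points Lemma 5(b) gives
$$g(x)R'(x)=E\Big[e^{-r\tau}g(x+X_\tau)\big(\beta(x+X_\tau)-\beta(x)\big)\Big]\le-cF_+(h).$$
The function $R$ is Lipschitz near $b^*$, and $R(b^*)=1$. Integrating and using (6), we obtain
$$R(b^*-h)-1\ge c\int_0^hF_+(v)\,dv\ge\frac c4\,hF_+(h).$$
The matching upper bound is Theorem 1(c). ∎
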